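\documentclass[onecolumn,amsmath,amssymb,aps,prb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\begin{document}

\title{Detrended fluctuation analysis and the limit for distinguishing
alternating magnetic spikes from random noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coil magnetometers record seismic electric signals as spikes of
alternating sign. In detrended fluctuation analysis (DFA) these were
reported to look random at short time-lags and correlated at long ones.
Here we determine when any method can tell such spikes from noise of
random sign. If a record of $N$ samples hides at least $K$ alternating
spikes at unknown times, the limit is $K\sim(N/J)^{2/3}$, where $J$
measures the sign information in one spike. For positively correlated
pulses we obtain the exact asymptotic power of the best test. For
arbitrary timing we locate the required $K$ within 7.3\%. DFA at a single
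box length needs less than 16\% more spikes than the best possible method,
with false alarms controlled for every $N$. The signature is a deficit of
fluctuations: spike timing cannot sustain the reported exponent
$\alpha\approx0.9$.
\end{abstract}

\maketitle

{\bf A rectangular electric pulse leaves two opposite spikes in the output
of a coil magnetometer. Noise also produces spikes, and these may have the
same size and be far more numerous. We ask how few genuine spikes can be
recognized when their times are unknown. Alternating spikes cancel when
they are summed, whereas spikes of random sign add up like a random walk.
We turn this difference into a test and prove that no other method can do
appreciably better. In a long list of $N$ spike polarities, about
$4N^{2/3}$ genuine ones suffice for 95\% detection at 5\% false alarms,
wherever they lie in the list.}

\section{Introduction}

Detrended fluctuation analysis\cite{Peng} (DFA) measures how far the
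cumulative sum of a record departs from local polynomial trends. We use it
in the following form. Given $u_1,\dots,u_N$, put $u_i=0$ for all other
$i$ and form the profile $y_i=\sum_{j\le i}u_j$. In a box of $n$
consecutive sites, fit a polynomial of degree $l\ge1$ to the profile
(DFA-$l$), and let RSS be the residual sum of squares. Then
\begin{equation}
F_u^2(n)=\frac{1}{Nn}\sum_{\rm boxes}{\rm RSS}.
\end{equation}
The sum runs over all positions of the box, of which at most $N+n$
contribute. (Subtracting the mean of $u$ would not change the boxes inside
the record.) The exponent $\alpha$ is defined by $F(n)\propto n^\alpha$,
and equals $1/2$ for white noise. For $l=1$ and $n\ge3$ the quadratic form
is known explicitly:\cite{Holl,Lov}
\begin{equation}\label{form}
F_u^2(n)=\frac{b_n}{N}\sum_{i,j}w^{(n)}_{|i-j|}u_iu_j,
\qquad b_n=\frac{n^2-4}{15n},
\end{equation}
where $w^{(n)}_k=0$ for $k>n$ and
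\begin{equation}\label{wdfa}
w^{(n)}_k=\frac{(n-k)[(n-k)^2-1](2n^2-8-9kn-3k^2)}{2n(n^2-1)(n^2-4)},
\qquad 0\le k\le n.
\end{equation}

Seismic electric signal (SES) activities are series of nearly rectangular
pulses reported before earthquakes. Since coil magnetometers measure
$dB/dt$, the accompanying magnetic variations appear as spikes of
alternating sign.\cite{PRL} Often only the magnetic record is available.
Varotsos, Sarlis and Skordas\cite{VSS} therefore raised the problem of
distinguishing these spikes from random noise. For a record with mean
spike interval $\langle T\rangle\approx11$~s, they found
$\alpha=0.52\pm0.04$ below about 12~s and $\alpha=0.89\pm0.03$ above. They
related the second value to the exponent $\alpha\approx1$ of the electric
field.

Later work studied the identification of the electric signals after data
loss,\cite{loss} the expectation of $F^2(n)$ for a given
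covariance,\cite{Holl,Lov} and the DFA of unsigned point
processes.\cite{Kat} To our knowledge, no error guarantee has been given
for recognizing the magnetic spikes, and it is not known how many of them
are needed. We address both questions analytically; no data are analyzed.

In Section II we find what DFA does to an arbitrary alternating train.
Section III states the detection limit and constructs the tests. Section
IV proves that no method can pass this limit. We discuss the results in
Section V and conclude in Section VI.

\section{DFA of spikes of alternating sign}

Let $\sigma_0,\dots,\sigma_N\in\{-1,1\}$ describe the rectangular signal.
Its spike train is
\begin{equation}
d_i=(\sigma_i-\sigma_{i-1})/2,\qquad 1\le i\le N.
\end{equation}
It has $K_d=\sum_i d_i^2$ spikes, separated by intervals $T_1,T_2,\dots$,
and we write $\langle T\rangle=N/K_d$. Nothing is assumed about these
intervals. Every sum of consecutive $d_i$ is $0$ or $\pm1$.

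We start with long time-lags. The profile of $d$ takes two values one unit
apart, so that a constant fit already gives ${\rm RSS}\le n/4$ in every
box. Hence, for every order $l$,
\begin{equation}\label{ceil}
F_d^2(n)\le\tfrac14(1+n/N).
\end{equation}
With non-overlapping boxes the bound is simply $1/4$.

For short time-lags, let $F_{\rm rand}^2(n)$ be the mean of $F^2(n)$ when
the same spikes receive independent fair signs. A box with at most one
spike has the same RSS in both cases. For a box with $m\ge2$ spikes, the
alternating RSS and the mean random RSS both lie in $[0,mn/4]$. They
therefore differ by at most $(m-1)n/2$. The $k$-th pair of neighboring
spikes lies in $(n-T_k)_+$ boxes, where $x_+=\max(x,0)$. Thus
\begin{equation}\label{short}
|F_d^2(n)-F_{\rm rand}^2(n)|\le\frac1{2N}\sum_k(n-T_k)_+ .
\end{equation}
For $l=1$, Eq.~(\ref{form}) gives $F_{\rm rand}^2=b_n/\langle T\rangle$.
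The spikes therefore follow the white noise curve as long as few intervals
are shorter than $n$. This explains the short-lag exponent of
Ref.~\onlinecite{VSS}.

Now let $u_i=ad_i+r_i$ with $a>0$. Suppose first that the $r_i$ are
independent and centered, with average variance $\bar v$. This covers
white noise, independent amplitude errors and randomly missed spikes. For
$l=1$ we then have $\E F_u^2(n)=a^2F_d^2(n)+\bar vb_n$. Since
$w_1^{(3)}=-1/2$, $w_2^{(3)}=0$ and $d_id_{i+1}\le0$, we also have
$F_d^2(3)\ge b_3/\langle T\rangle$. Together with Eq.~(\ref{ceil}) this
gives
\begin{equation}\label{below}
\frac{\E F_u^2(n)}{b_n}\le\frac{\E F_u^2(3)}{b_3}
\qquad\text{whenever}\qquad b_n\ge\tfrac14\langle T\rangle(1+n/N).
\end{equation}
Beyond $n\approx15\langle T\rangle/4$, which is about 42~s for the record
of Ref.~\onlinecite{VSS}, the mean curve cannot lie above the white noise
curve through its first point. For a completely arbitrary $r$, the
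triangle inequality for $F$ gives
\begin{equation}\label{rest}
|F_u(n)-F_r(n)|\le\tfrac a2\sqrt{1+n/N}.
\end{equation}

A sustained growth with $\alpha\approx0.9$ must therefore come from $r$,
for example from the magnetotelluric background, correlated amplitudes or
the response of the sensor. It cannot come from the timing of the spikes.
Chen et al.\cite{Chen} found the same kind of crossover for random spikes
on a correlated background. By Eqs.~(\ref{short}) and (\ref{rest}), such a
crossover does not separate the two kinds of spikes. The bound
(\ref{ceil}) does, as we show next.

\section{Distinction of the spikes from random noise}

We call a record {\em random noise} if its joint distribution is unchanged
when the sign of any one sample is reversed. The magnitudes may have any
distribution and any dependence. In particular, noise spikes may be
clustered and their times may be long-range correlated.

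We say that a record {\em contains the train} $d$ if its samples are
independent, with density (or mass function) $f_0$, $f_+$ or $f_-$
according as $d_i=0$, $1$ or $-1$. Here $f_0$ is even and
$f_-(u)=f_+(-u)$. We write
\begin{equation}
f_\pm=f_0\,(1+\varphi\pm\psi),\qquad J=\int\psi^2f_0,
\end{equation}
with $\varphi$ even and $\psi$ odd. The densities may depend on $N$,
provided that for a fixed constant $C_0$
\begin{equation}\label{mom}
0<J\le C_0,\qquad
\Big(\int|\varphi+\psi|^5f_0\Big)^{1/5}\le C_0\sqrt J .
\end{equation}
By symmetry, $\varphi$ and $\psi$ obey the second bound separately. Three
examples are the following.

(a) The record is the ordered list of the polarities of $N$ observed
spikes, and the spurious ones have independent fair signs. Then $J=1$.
This requires no model for the amplitudes or times of either kind of
spike.

(b) Each sample is classified as $0$ or $\pm1$. Noise gives each sign with
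fixed probability $\rho/2<1/2$. A genuine spike gives its sign with fixed
probability $q>0$, and $0$ otherwise. Then $J=q^2/\rho$.

(c) Spikes of bounded height $a$ are added to white Gaussian noise of unit
variance. Then $J=\sinh a^2$.

Our tests are built as follows. Put $x_i=\psi(u_i)/\sqrt J$, which in
example (a) is just the polarity. For weights $w_k$ with $w_0=1$, compute
\begin{equation}\label{S}
S=-\sum_{i<j}w_{j-i}x_ix_j .
\end{equation}
Let $S^*$ be the same sum after the $x_i$ are multiplied by independent
fair signs, and let $\Prob^*$ denote probability over these signs. Fix
$0<p<1$ and declare that alternating spikes are present when
\begin{equation}\label{test}
\Prob^*(S^*\ge S)\le p .
\end{equation}
For random noise, $S$ and $S^*$ have the same distribution given the
magnitudes. The false alarm probability is therefore at most $p$ for every
$N$, even if $\psi$ was chosen wrongly. With the weights (\ref{wdfa}), the
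test asks whether $F_x(n)$ is unusually {\em small} among its
sign-randomized values.

Let $K$ be the smallest number of spikes that we wish to detect, and put
$T=N/K$. We call a train {\em persistent} if its rectangular signal is
nonnegatively correlated up to lag $2T$:
\begin{equation}\label{pers}
\sum_{i=0}^{N-k}\sigma_i\sigma_{i+k}\ge0,\qquad1\le k\le2T .
\end{equation}
Consider all tests, of any form, whose false alarm probability is at most
$p$ for every random noise. Let $\beta_{\rm all}$ be the largest detection
probability that such a test can guarantee for all trains with $K_d\ge K$.
Let $\beta_{\rm per}$ be the same quantity for the persistent ones among
them. Denote the standard normal distribution function by $\Phi$, and put
$z=\Phi^{-1}(1-p)$.

\medskip
\noindent{\bf Main result.} {\em Assume Eq.~(\ref{mom}). Let $N\to\infty$
with $T\to\infty$ and
\begin{equation}\label{regime}
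JK^{3/2}/N\to\lambda\in(0,\infty).
\end{equation}
Then
\begin{equation}\label{main1}
\beta_{\rm per}\to\Phi\Big(\frac{\sqrt2}{3}\lambda-z\Big),
\end{equation}
and this is attained by the test (\ref{test}) with $w_k=(1-k/n)_+$ and
$n=\lceil3T/2\rceil$. For arbitrary timing,
\begin{equation}\label{main2}
\Phi\Big(\frac4{3\pi}\lambda-z\Big)\le\liminf\beta_{\rm all}
\le\limsup\beta_{\rm all}\le\Phi\Big(\frac{\sqrt2}3\lambda-z\Big).
\end{equation}
The DFA-1 test with $n=\lceil45T/4\rceil$ detects every train with
$K_d\ge K$ with probability at least
\begin{equation}\label{main3}
\Phi(\gamma_{\rm DFA}\lambda-z)-o(1),\qquad
\gamma_{\rm DFA}=\sqrt{2464/16875}=0.382\ldots,
\end{equation}
uniformly over the trains.}
\medskip

In this section we prove that the stated probabilities are achieved.
Throughout, $C$ and the constants in $O(\cdot)$ do not depend on $N$ or
$d$. Note that Eq.~(\ref{regime}) means $J^2N/T^3\to\lambda^2$, so that
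$T^3=O(N)$ and $K\to\infty$.

We use two standard facts. For independent centered $\xi_i$ with
$\E\xi_i^4\le M$, two applications of the inequalities of
Burkholder\cite{Burk} and Minkowski give
\begin{equation}\label{four}
\E\Big(\sum_{i<j}a_{ij}\xi_i\xi_j\Big)^4
\le CM^2\Big(\sum_{i<j}a_{ij}^2\Big)^2 .
\end{equation}
For centered 1-dependent variables $Y_b$ whose sum has variance $V>0$, the
Berry--Esseen bound reads\cite{ChenShao}
\begin{equation}\label{BE}
\sup_t\Big|\Prob\Big(\sum_bY_b\le t\sqrt V\Big)-\Phi(t)\Big|
\le CV^{-3/2}\sum_b\E|Y_b|^3 .
\end{equation}

{\em Power for general weights.} Suppose that $w_k=0$ for $k>CT$, that
$\sum_k|w_{k+1}-w_k|\le C$, and that
\begin{equation}\label{cond}
\frac1T\sum_{k\ge1}w_k^2\to v>0,\qquad
D\equiv\sum_{i,j}w_{|i-j|}d_id_j\le[\theta+o(1)]K,
\end{equation}
with $\theta<1$, uniformly over the trains considered. We claim that the
detection probability is at least
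\begin{equation}\label{power}
\Phi\Big(\frac{1-\theta}{2\sqrt v}\lambda-z\Big)-o(1).
\end{equation}
It suffices to treat an arbitrary sequence of trains along which $K_d/K$
converges in $[1,\infty]$.

Write $x_i=\sqrt J\,d_i+\xi_i$. The $\xi_i$ are independent and centered,
and have unit variance where $d_i=0$. Their fourth moments are bounded, by
Eq.~(\ref{mom}) and H\"older's inequality. We have
\begin{equation}\label{split}
S=\frac J2(K_d-D)-\sqrt J\sum_i\xi_i\sum_{j\ne i}w_{|i-j|}d_j
-\sum_{i<j}w_{j-i}\xi_i\xi_j .
\end{equation}
Put $s^2=\sum_{i<j}w_{j-i}^2=[v+o(1)]NT$. The first term, divided by $s$,
is at least
\begin{equation}\label{mean}
\Big(\frac{K_d}K-\theta\Big)\frac{\lambda+o(1)}{2\sqrt v}.
\end{equation}
Since sums of consecutive $d_j$ are $0$ or $\pm1$, summation by parts
gives
\begin{equation}\label{abel}
\Big|\sum_jw_{|i-j|}d_j\Big|\le C\qquad\text{for every }i .
\end{equation}
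The second term of Eq.~(\ref{split}) therefore has variance
$O(N)=o(s^2)$. Only $O(TK_d)$ pairs with nonzero weight involve a spike,
so the third term has variance $s^2[1+O(K_d/N)]$.

Given the record, the variance of $S^*$ is
$V^*=\sum_{i<j}w_{j-i}^2x_i^2x_j^2$. Its mean is also $s^2[1+O(K_d/N)]$.
Its variance is $O(NT^2)=o(s^4)$, because only pairs that share a site are
correlated.

If $K_d/K\to\infty$, then $S/s\to\infty$ in probability. Chebyshev's
inequality gives $\Prob^*(S^*\ge S)\le V^*/S^2\to0$ in probability, so the
detection probability tends to one.

If $K_d/K$ stays bounded, then $K_d/N\to0$. Cut the record into blocks of
length $\lceil CT\rceil$, and group the summands of the third term by the
block that contains $j$. The $O(N/T)$ groups are 1-dependent. By
Eq.~(\ref{four}), each has third absolute moment $O(T^3)$. The right-hand
side of Eq.~(\ref{BE}) is thus $O(\sqrt{T/N})$, and the third term divided
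by $s$ is asymptotically standard normal.

Apply the same grouping to $S^*$, given the record. The sum of the
conditional third absolute moments has mean $O(NT^2)$, and $V^*/s^2\to1$
in probability. Hence $\Prob^*(S^*\ge ts)\to1-\Phi(t)$ in probability,
uniformly in $t$. The threshold that Eq.~(\ref{test}) sets for $S/s$
therefore tends to $z$. With Eq.~(\ref{mean}), this proves
Eq.~(\ref{power}).

{\em Persistent trains.} For $w_k=(1-k/n)_+$ we have
$D=n^{-1}\sum_i(d_{i+1}+\dots+d_{i+n})^2$. For $0\le i\le N-n$ the square
equals $(1-\sigma_i\sigma_{i+n})/2$. At most $2n$ other terms are nonzero,
and each is at most one. With $n=\lceil3T/2\rceil$, Eq.~(\ref{pers}) gives
$D\le N/(2n)+2\le K/3+2$. Thus $\theta=1/3$ and $v=1/2$, and the
coefficient of $\lambda$ in Eq.~(\ref{power}) is $\sqrt2/3$.

{\em DFA-1 for arbitrary trains.} Uniformly in $k\le n$,
Eq.~(\ref{wdfa}) gives $w_k^{(n)}=\Omega(k/n)+O(n^{-2})$, where
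\[
\Omega(t)=1-\tfrac{15}2t+15t^2-10t^3+\tfrac32t^5,\qquad
\int_0^1\Omega^2dt=\frac{125}{1848}.
\]
In particular, these weights have bounded variation. Equations
(\ref{form}) and (\ref{ceil}) give $D\le(N+n)/(4b_n)$. With
$n=\lceil45T/4\rceil$ we obtain $\theta=1/3$ and $v=1875/2464$, which
proves Eq.~(\ref{main3}).

{\em Better weights for arbitrary trains.} Let $W(t)$ have the Fourier
transform
\[
\hat W(\omega)=\int W(t)e^{-i\omega t}dt
=\tfrac43\min(\omega_0^{-2},\omega^{-2}),\qquad\omega_0=\frac8{3\pi}.
\]
Then $W(0)=1$, $\int_0^\infty W^2dt=\pi^2/16$, and $W'$ is square
integrable. Choose a smooth, even, positive definite function $\chi$ with
compact support and $\chi(0)=1$. For fixed $R$, put
$W_R(t)=W(t)\chi(t/R)$ and $w_k=W_R(k/T)$. These weights have bounded
variation and range $O(T)$.

The transform $\hat W_R$ is the convolution of $\hat W$ with a probability
density of second moment $O(R^{-2})$. Since
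$\omega^2\hat W(\omega-\omega')\le\frac43(1+|\omega'|/\omega_0)^2$, we get
\[
M_R\equiv\sup_\omega\omega^2\hat W_R(\omega)\le\tfrac43+O(1/R).
\]
Let $H(t)=\sigma_{\lfloor tT\rfloor}/2$ on $[0,(N+1)/T)$ and $H=0$
elsewhere. Its derivative has masses $d_i$ at $i/T$ and two masses at the
ends. By Eq.~(\ref{abel}), the end masses change the quadratic form by
$O(1)$. Parseval's identity then gives
\[
D=\frac1{2\pi}\int\omega^2\hat W_R|\hat H|^2d\omega+O(1)
\le M_R\int H^2dt+O(1)=\frac{M_R}4K+O(1).
\]
We apply Eq.~(\ref{power}) for fixed large $R$ and then let $R\to\infty$,
so that $\theta\to1/3$ and $v\to\pi^2/16$. This proves the first
inequality of Eq.~(\ref{main2}).

Statistics of the form (\ref{S}) are well known. Triangular weights give
the variance ratio statistic,\cite{Lo} and exact tests based on sign
symmetry have been used in econometrics.\cite{Wright} Faust\cite{Faust}
showed that such quadratic statistics are optimal against particular
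Gaussian alternatives. What is added here is a guarantee for every timing
of the spikes, and the optimality among all tests that we prove next.

\section{The limit that holds for every method}

Since $\beta_{\rm all}\le\beta_{\rm per}$, it remains to bound
$\beta_{\rm per}$ from above. As is usual in minimax
testing,\cite{Ingster} we draw the train at random and compute the limit
of the likelihood ratio.

{\em The random train.} Fix $0<\eta<1$, put $t_0=\frac32(1-\eta)$, and
define
\[
h(t)=\frac2{\max(t_0-t,\;\eta t_0)},\qquad
\varpi(t)=h(t)\exp\Big(-\int_0^th\Big).
\]
Then $1<h\le2/(\eta t_0)$, and $\varpi$ is a probability density on
$t\ge0$ with
\begin{equation}\label{m}
m\equiv\int t\varpi\,dt=\frac{t_0}3\Big(1+\frac{\eta^3}2\Big)<\frac12,
\qquad\int\varpi^2dt=\frac{4-\eta^3}{3t_0}.
\end{equation}
For large $T$, consider the stationary Markov chain with states
$(\tau,\sigma)$, where $\tau=0,1,\dots$ is an age. With probability
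$h(\tau/T)/T$ the chain {\em resets}: the age becomes zero and $\sigma$ is
replaced by a new fair sign. Otherwise the age increases by one and
$\sigma$ is kept. The successive signs define $d$.

Let $P$ be the transition matrix, $\boldsymbol\pi$ the stationary law and
$\Pi={\bf1}\boldsymbol\pi$. From every state, a reset has probability at
least $1/T$ and leads to the same distribution. Hence, in the norm given
by the supremum of absolute row sums,
\begin{equation}\label{mix}
\|P^t-\Pi\|\le2(1-1/T)^t,\qquad t\ge0 .
\end{equation}
Let $\varpi_k$ be the probability that consecutive resets are $k$ steps
apart, and let $m_T$ be their mean distance. We have
$T\varpi_{\lceil tT\rceil}\to\varpi(t)$ and
$T\varpi_{\lceil tT\rceil}\le Ce^{-t}$, so that $m_T/T\to m$. A site
carries a spike with probability $\epsilon=1/(2m_T)$.

Given the resets, $d_id_{i+k}$ has mean $-1/4$ if $i$ and $i+k$ are
consecutive resets, and mean zero otherwise. Thus
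$\E d_id_{i+k}=-\varpi_k/(4m_T)$, and dominated convergence gives
\begin{equation}\label{mu}
J^2\sum_{i<j}(\E d_id_j)^2\to
\mu^2\equiv\frac{\lambda^2}{16m^2}\int\varpi^2dt .
\end{equation}
By Eq.~(\ref{m}), $\mu^2\to2\lambda^2/9$ as $\eta\to0$.

{\em Expansion of the likelihood.} Let $\Prob_1$ be the law of a record
that contains this random train. Let $\Prob_0$ be the law of the same
record after each sample is multiplied by an independent fair sign. Then
$\Prob_0$ is random noise. We compare both laws with that of independent
samples of density $f=f_0(1+\epsilon\varphi)$, and write $\E_f$ for the
latter expectation. Put
\[
e_i=|d_i|-\epsilon,\qquad
\tilde\psi=\frac{\psi}{1+\epsilon\varphi},\qquad
\tilde\varphi=\frac{\varphi}{1+\epsilon\varphi}.
\]
The two likelihood ratios are
\begin{equation}
L_1=\E_d\prod_i\big[1+d_i\tilde\psi(u_i)+e_i\tilde\varphi(u_i)\big],
\qquad L_0=\E_d\prod_i\big[1+e_i\tilde\varphi(u_i)\big],
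\end{equation}
where $\E_d$ averages over the train. Under $f$, the functions
$\tilde\psi$ and $\tilde\varphi$ are centered, and they are orthogonal by
parity. Since $\varphi\ge-1$, Eq.~(\ref{mom}) shows that their fourth
moments are $O(J^2)$ and that $\E_f\tilde\psi^2=J[1+O(\epsilon)]$.

Multiplying out gives $L_1=\sum_Ac_AX_A$. Here $A$ is a set of sites
$i_1<\dots<i_k$, each marked $d$ or $e$, and $X_A$ is the corresponding
product of factors $\tilde\psi$ and $\tilde\varphi$. The $X_A$ are
orthogonal. The empty set contributes $1$. Otherwise, with
$t_r=i_{r+1}-i_r$,
\[
c_A=\boldsymbol\pi G_1P^{t_1-1}G_2\cdots P^{t_{k-1}-1}G_k{\bf1}.
\]
The matrix $G_r$ is $P$ with each transition multiplied by its value of
$d$ or $e$, according to the mark. Since $h$ is bounded, $\|G_r\|\le C/T$.

Replace each $P^{t-1}$ by $\Pi+(P^{t-1}-\Pi)$, as in the method of
centered moments.\cite{SS} Every factor $\Pi$ cuts the product in two.
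Thus $c_A$ is the sum of $\prod_B\kappa_B$ over all ways of cutting $A$
into consecutive pieces $B$, where $\kappa_B$ is defined like $c_B$ with
$P^{t-1}-\Pi$ in place of $P^{t-1}$. For a single site, $\kappa_B=0$. For
a pair, $\kappa_B$ is $\E d_id_j$ or $\E e_ie_j$; mixed pairs vanish by
the symmetry $\sigma\to-\sigma$. For a piece of $k$ sites,
Eq.~(\ref{mix}) gives
\begin{equation}\label{piece}
|\kappa_B|\le(C/T)^k\prod_{r=1}^{k-1}(1-1/T)^{t_r-1}.
\end{equation}
Summing over the first site, the gaps and the marks, we find
\begin{equation}
\Sigma_k\equiv\sum_{|B|=k}\kappa_B^2\,\E_fX_B^2
\le\frac NT\Big(\frac{CJ}T\Big)^k .
\end{equation}
Because $J^2N/T^3$ is bounded, $\Sigma_2=O(1)$ and
$\delta\equiv\sum_{k\ge3}2^k\Sigma_k=O(J/T)\to0$.

Let $\hat L$ be the part of $L_1$ in which all pieces are pairs. A set $A$
has at most $2^{|A|}$ cuttings. By the Cauchy--Schwarz inequality, the
squared coefficient of $X_A$ in $L_1-\hat L$ is at most the sum of
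$\prod_B2^{|B|}\kappa_B^2$ over the cuttings that have a piece of size
three or more. We multiply by $\E_fX_A^2$, sum over $A$, and drop the
restriction on the relative positions of the pieces. This gives
\begin{equation}\label{pairs}
\E_f(L_1-\hat L)^2\le e^{4\Sigma_2}(e^\delta-1)\to0 .
\end{equation}
A set has at most one cutting into pairs, so that in the same way
$\E_f\hat L^2\le e^{\Sigma_2}$.

{\em Limit of the likelihood.} Cut the record into blocks of length
$\ell=\lceil\sqrt{NT}\rceil$, the last one possibly shorter. Let $Q_b$ be
the sum of $\kappa_BX_B$ over the pairs inside block $b$. Under $f$, the
$Q_b$ are independent and centered. By Eq.~(\ref{piece}), the pairs that
cross a given block boundary contribute $O(J^2/T^2)$ to $\Sigma_2$. Using
also Eq.~(\ref{four}), we obtain
\begin{equation}\label{Q}
\sum_b\E_fQ_b^2=\Sigma_2-O(T/\ell),\qquad
\sum_b\E_fQ_b^4=O(\ell/N).
\end{equation}
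The product $\prod_b(1+Q_b)$ consists of some of the orthogonal terms of
$\hat L$. Its mean square distance from $\hat L$ is therefore at most
$e^{\Sigma_2}-\prod_b(1+\E_fQ_b^2)$, which tends to zero by Eq.~(\ref{Q}).
The same equation shows that $\max_b|Q_b|$ and $\sum_bQ_b^2-\Sigma_2$ tend
to zero in probability.

Write $\sum_bQ_b=U+U'$, where $U$ contains the pairs marked $d$ and $U'$
those marked $e$. These two sums are uncorrelated. The variance of $U$
tends to $\mu^2$ by Eq.~(\ref{mu}). Passing to a subsequence, we may
assume that the variance of $U'$ tends to some $\nu^2\ge0$. By Lyapunov's
theorem, $U$ and $U'$ converge jointly to independent centered normal
variables. Taking the logarithm of the product, we find, in probability,
\begin{equation}\label{LAN}
L_1=e^{U-\mu^2/2}\,e^{U'-\nu^2/2}+o(1),\qquad L_0=e^{U'-\nu^2/2}+o(1).
\end{equation}
The second relation follows from the same argument with the marks $d$
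omitted. Both ratios have bounded second moments, so they are uniformly
integrable.

{\em The bound.} Take any test with false alarm probability at most $p$
under $\Prob_0$. For every $c>0$, its detection probability under
$\Prob_1$ is at most $cp+\E_f(L_1-cL_0)_+$. Choose $c=e^{\mu z-\mu^2/2}$,
and let $Z$ be standard normal. By Eq.~(\ref{LAN}), this bound tends to
\begin{equation}\label{NP}
cp+\E\big(e^{\mu Z-\mu^2/2}-c\big)_+=\Phi(\mu-z),
\end{equation}
whatever the subsequence.

Finally, the random train belongs to the required class with probability
tending to one. Indeed, $\E K_d/K\to1/(2m)>1$, and Eq.~(\ref{piece}) gives
${\rm Var}\,K_d=O(K)$. Thus $\Prob(K_d\ge K)\to1$. For $k\le2T$, the mean
of $\sigma_i\sigma_{i+k}$ is the probability of no reset in $k$ steps,
which is bounded below by a positive constant. By Eq.~(\ref{mix}), each
sum in Eq.~(\ref{pers}) has variance $O(NT)$. Chebyshev's inequality then
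shows that Eq.~(\ref{pers}) fails at some lag with probability
$O(T^2/N)\to0$.

The smallest detection probability over the class therefore exceeds the
detection probability under $\Prob_1$ by at most $o(1)$. Hence
$\limsup\beta_{\rm per}\le\Phi(\mu-z)$. Letting $\eta\to0$ completes the
proof of Eqs.~(\ref{main1}) and (\ref{main2}).

\section{Discussion}

A test with detection probability $\Phi(\gamma\lambda-z)$ reaches a
prescribed value $\beta>p$ at
\begin{equation}
K\simeq\Big(\frac{z+\Phi^{-1}(\beta)}{\gamma}\Big)^{2/3}
\Big(\frac NJ\Big)^{2/3}.
\end{equation}
For $p=0.05$ and $\beta=0.95$, no method can have a prefactor below 3.65,
and this value is attained for persistent trains. For arbitrary timing,
the prefactor approaches 3.92 with the weights $W_R$ and is 4.20 with
DFA-1. The ratios to the limit are $(\pi^2/8)^{1/3}<1.073$ and
$(1875/1232)^{1/3}<1.151$, whatever $p$ and $\beta$. We have not closed
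the remaining gap of 7.3\% for arbitrary timing. The true mean interval
need not be known, since a test designed for $K$ spikes covers every train
with more.

If the noise distribution were known, a change in the histogram could
already reveal of order $\sqrt N$ spikes of fixed size, as in sparse
mixture detection.\cite{DJ} But spikes of random sign change the histogram
in the same way. Recognizing the alternation requires $N^{2/3}$. The
combination $K^{3/2}/N$ also occurs in a different problem, that of
testing whether one random word was taken from random positions of
another.\cite{Alencar} Orthogonal expansions related to that of Section IV
have been used to count hidden words.\cite{JS}

Near the limit, the slope of the DFA plot shows essentially nothing. By
Eqs.~(\ref{form}) and (\ref{abel}), $\E F_x^2(n)$ differs from its
sign-randomized value by a relative amount $O(JK_d/N)$ at every $n$. The
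mean curve thus approaches that of white noise, while the test still
succeeds.

Reference~\onlinecite{VSS} expected the electric and magnetic records to
share their long range correlations. For an ideal coil they enter DFA in
different ways. Let $\sigma$ be stationary, with covariance
$\Gamma(k)\sim c_Ek^{2\alpha_E-2}$ and $1/2<\alpha_E<1$. The linear fit in
a box is the projection with entries
$n^{-1}[1+3(2i-n-1)(2j-n-1)/(n^2-1)]$. Its sum along the diagonal $j-i=tn$
tends to $2-4t+2t^3$. Integrating this against $2t^{2\alpha_E-2}$ over
$[0,1]$, we find for a box of $d$ inside the record
\begin{equation}
\frac{\E\,{\rm RSS}}n=\frac{\Gamma(0)}4-
\frac{(2-\alpha_E)\,c_E+o(1)}{2\alpha_E(\alpha_E+1)(2\alpha_E-1)}\,
n^{2\alpha_E-2}.
\end{equation}
The electric exponent therefore sets the rate at which the magnetic curve
approaches its plateau.

Some limits of scope should be stated. The detection probabilities are
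asymptotic, although the false alarm bound is not. A correlated background
violates the sign symmetry of the raw samples. It must be removed first,
or the test must be applied to the list of polarities as in example (a).
Man-made rectangular pulses also give alternating spikes, and separating
those from SES activities is the different task addressed by natural time
analysis.\cite{NAT} Our results do not bear on whether a detected train is
followed by an earthquake.

\section{Conclusions}

First, the DFA curve of alternating spikes follows that of random spikes
at short time-lags and is bounded at long ones, whatever their timing. A
sustained exponent near 0.9 has to originate in another part of the
record.

Second, the number of alternating spikes needed to distinguish a record
from random noise is of order $(N/J)^{2/3}$. For persistent signals, the
best guaranteed detection probability tends to
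$\Phi(\sqrt2\,\lambda/3-z)$, where $\lambda$ is the limit of $JK^{3/2}/N$.
For arbitrary timing, comparing DFA-1 at one box length with its
sign-randomized values needs less than 16\% more spikes than any possible
method.

\end{document}
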